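# An elementary proof of Gendulphe's theorem on curve counting in nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gendulphe proved that on a nonorientable hyperbolic surface the number of multicurves of a given type and of length at most $L$ is $o(L^d)$, where $d=\dim\mathcal{ML}$. We prove this by a direct count that uses only basic surface topology. The proof gives more: the sum of $\ell(\gamma)^{-d}$ over any mapping class group orbit converges.

## 1. Introduction

Let $S$ be a connected nonorientable hyperbolic surface of finite area and genus $g$, with a total of $r$ cusps and geodesic boundary components. Put
$$d=3g-6+2r=-3\chi(S)-r=\dim\mathcal{ML}(S).$$
Let $\Gamma$ be the group of isotopy classes of all homeomorphisms of $S$. A *multicurve* is a finite sum $\gamma=\sum m_i\gamma_i$ of distinct primitive closed geodesics in the interior of $S$, with positive integer weights. Its length is $\ell(\gamma)=\sum m_i\ell(\gamma_i)$. It is *simple* if the $\gamma_i$ are simple and disjoint.

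**Theorem A** (Gendulphe [G, Theorems 1.1 and 1.2]). *For every nonzero multicurve $\gamma_0$, simple or not,*
$$\#\{\gamma\in\Gamma\gamma_0:\ell(\gamma)\le L\}=o(L^d)\qquad(L\to\infty).$$

**Previous work.** On orientable surfaces the corresponding count is asymptotic to a positive multiple of $L^{\dim\mathcal{ML}}$, by Mirzakhani [M1, M2].

The only proof of Theorem A known to me is Gendulphe's. It shows that limits of counting measures are supported on laminations without one-sided closed leaves, and then applies two substantial results:

- the theorem of Danthony and Nogueira [DN], proved by Rauzy induction, that these laminations have Thurston measure zero;
- for nonsimple curves, an absolute continuity theorem of Erlandsson and Souto [ES], whose extension to nonorientable surfaces is sketched in [G].

Exact asymptotics for simple curves are known when $\chi(S)=-1$ (see [G]), and for one-sided simple curves on the thrice-punctured projective plane (Magee [Ma], building on Huang–Norbury and Gamburd–Magee–Ronan). Later work determines orbit closures [EGPS] and the growth of $\Gamma$ in a modified Teichmüller metric [K].

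**What is new.** We prove the following stronger statement without laminations, currents, limit measures or dynamics. No result of [G], [DN] or [ES] is used.

**Theorem B.** *For every nonzero multicurve $\gamma_0$,*
$$\sum_{\gamma\in\Gamma\gamma_0}\ell(\gamma)^{-d}<\infty .$$

Theorem A follows by dominated convergence. Indeed, each term of $\sum_\gamma L^{-d}\,\mathbf 1_{\ell(\gamma)\le L}$ is at most $\ell(\gamma)^{-d}$ and tends to $0$.

**The idea.** A one-sided curve $\alpha$, together with $n$ disjoint arcs ending on it, can be stored in one simple multicurve: join the ends of the arcs in pairs, and give $\alpha$ weight $n$. In this way a mapping class $f$ with stretch factor $\|f\|$ produces about $(R/\|f\|)^d$ simple multicurves of length $O(R)$. Each of them determines $f$ up to bounded ambiguity. There are only $O(R^d)$ such multicurves, so $\sum_f\|f\|^{-d}$ converges.

This imitates the classical area argument for the Poincaré series of a Kleinian group of the second kind. The analogy with such groups is Gendulphe's, and the underlying stability of one-sided leaves goes back to Scharlemann [S]. Lemma 2 below is classical and Lemma 4 is of a familiar type; both are proved here.

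The proof occupies §§2–5. Section 6 recovers two further variants of Theorem A stated in [G].

## 2. Standard facts

Arcs are properly embedded, and their endpoints may slide along the boundary during an isotopy. An arc is *essential* if it is not homotopic into the boundary relative to its endpoints. We use the following facts, none of which needs orientability (see [E] and [FM, Chapters 1–2] for background).

**(F1) Geodesics.** On a compact hyperbolic surface with geodesic boundary, disjoint simple curves and essential arcs can be straightened simultaneously to geodesics, the arcs being orthogonal to the boundary. Parallel copies can be drawn arbitrarily $C^1$-close to their geodesic. On any hyperbolic surface, primitive closed geodesics are in minimal position. So the number of crossings of a multicurve, counted as pairs of branches, is constant on its orbit.

**(F2) Möbius bands.** A homeomorphism supported in a Möbius band is isotopic to the identity.

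**(F3) Normal curves.** Let $F$ be a compact hyperbolic surface with nonempty geodesic boundary. Every essential arc belongs to a family $T$ of $-3\chi(F)$ disjoint arcs that cuts $F$ into hexagons. A closed 1-submanifold with no null-homotopic component can be made *normal* by successively removing the bigons it forms with $T$. Its numbers of intersections with the arcs of $T$ then depend only on its isotopy class. They determine it up to an isotopy preserving each arc of $T$. In particular, its boundary-parallel components run alongside the boundary.

**Removing cusps.** A closed geodesic that goes deep into a cusp, or very near a boundary component, winds around it many times on the way in and out, and so crosses itself many times. By (F1), the geodesics in $\Gamma\gamma_0$ therefore stay in one compact subset of the interior. There any two Riemannian metrics are bi-Lipschitz. Opening the cusps to geodesic boundary components thus changes lengths on the orbit by a bounded factor. **From now on $S$ is compact, with possibly empty geodesic boundary.**

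For a one-sided simple closed geodesic $\alpha$, let $S_\alpha$ be $S$ cut open along $\alpha$. It is connected, has Euler characteristic $\chi(S)$, and has one new boundary component, of length $2\ell(\alpha)$.

## 3. Closing up arcs

Let $F$ be a compact connected hyperbolic surface with geodesic boundary, and let $c$ be a boundary component. When $F=S_\alpha$, we always take $c$ to be the new one.

A *system* is an isotopy class of finite disjoint unions of

- essential arcs with both ends on $c$, and
- simple closed curves that are neither null-homotopic nor boundary-parallel.

Parallel components are allowed. The length $\ell(A)$ of a system is the infimum of the lengths of its representatives. Systems without arcs are the same as simple multicurves, where the boundary of a Möbius band counts as twice its core.

Let $A$ have $n$ arcs, and choose $x_0\in c\setminus\partial A$. Starting from $x_0$, label the endpoints $x_1,\dots,x_n$ in one direction and $x_{-1},\dots,x_{-n}$ in the other. Take a collar $c\times[0,1]$ of $c=c\times\{0\}$ that meets $A$ in vertical segments. For each $j$, erase the segments over $x_{\pm j}$ below height $2^{-j}$, and join the two loose ends by the horizontal arc passing over $x_0$. Call these $n$ disjoint horizontal arcs *caps*.

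```
      |     |           |     |
      |     +-----------+     |
      +-----------------------+
   ---.-----.-----.-----.-----.---  c
     x_-2  x_-1  x_0   x_1   x_2
```

The result is a closed 1-submanifold $B$. Deleting its null-homotopic and boundary-parallel components leaves a simple multicurve $\bar A$, possibly zero, which we call a *closure* of $A$. For $n=0$ we have $\bar A=A$. Homeomorphisms carry closures to closures, and every closure satisfies
$$\ell(\bar A)\le \ell(A)+n\,\ell(c).\tag{1}$$

**Lemma 1.** *Given finitely many distinct systems, all with the same number $n$ of arcs, one can choose a closure of each so that these closures are distinct.*

*Proof.* Assume $n\ge1$. Choose an essential arc $e$ that starts on $c$ and is not isotopic to an arc of any of the given systems. If $F$ has another boundary component, let $e$ end there. Otherwise $F$ contains a two-sided nonseparating curve, and twisting along it gives infinitely many arcs to choose from.

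Make $e$ a geodesic orthogonal to the boundary, with initial point $x_0$. Draw each given system $A$ very close to its geodesic representative. Close it at $x_0$, using a thin collar in which $e$ is also vertical.

The first $n$ crossings of $e$ with $B$ lie on the $n$ caps. So $A$ is recovered from the pair $(B,e)$ by *opening*: cut $B$ at these $n$ crossings and lead the loose ends back to $c$ alongside $e$. We show that $\bar A$ alone suffices to recover $A$.

*Step 1: $B$ forms no bigon with $e$.* Let $\tilde a$ and $\tilde e$ be lifts to the universal cover of a component of $A$ and of $e$. A *contact* between them is a crossing point, or a boundary line on which both end. Two distinct hyperbolic lines have at most one crossing point or common perpendicular, and never both. Hence $\tilde a$ and $\tilde e$ have at most one contact.

Suppose there is a bigon. Lift an innermost one, and call its sides $b\subset\tilde B$ and $b'\subset\tilde e$. The side $b$ does not lie in a single lifted cap, because the two ends of $\tilde e$ are on different boundary lines. It contains no whole lifted cap, because every cap crosses $e$. So $b$ is a subarc of one lift $\tilde a$, possibly extended at either end by part of a cap.

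Each end of $b$ gives a contact between $\tilde a$ and $\tilde e$: a crossing if the end is on $\tilde a$, and a common boundary line if it is on a cap. These two contacts are different, since a lifted essential arc ends on two different boundary lines. This is a contradiction.

In particular, $B$ has no null-homotopic component. Such a component would contain a cap, hence cross $e$, hence produce a bigon.

*Step 2: recovering $A$.* Extend $e$ to a family $T$ as in (F3), the same for all the systems. By Step 1, making $B$ normal only removes bigons away from $e$. This does not change the result of opening, so we may assume $B$ is normal.

No component of $B$ is parallel to $c$. Otherwise the one nearest $c$ would contain the first crossing on $e$, and no other crossing except possibly the last. Opening would turn it into an inessential arc or, if the last crossing is also opened, into two arcs isotopic to $e$. But $A$ contains neither.

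Thus $B$ is the normal form of $\bar A$ together with some curves parallel to the other boundary components. Adding more such curves next to the boundary does not affect the first $n$ crossings on $e$. So $A$ is obtained from $\bar A$ as follows: put $\bar A$ in normal form, add sufficiently many curves parallel to each component of $\partial F\setminus c$, open, and discard the remaining boundary-parallel closed curves. ∎

Let $N_F(R)$ be the number of simple multicurves in $F$ of length at most $R$.

**Lemma 2.** $N_S(R)=O(R^d)$ *as $R\to\infty$.*

*Proof.* First let $F$ be as above, with $s\ge1$ boundary components, and fix a geodesic family $T$ as in (F3). A simple multicurve of length at most $R$ crosses $T$ at most $O(R)$ times. Add between $0$ and $R$ parallel copies of each boundary component. This gives at least $R^sN_F(R)$ different normal 1-manifolds, each determined by $-3\chi(F)$ integers of size $O(R)$. Hence
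$$N_F(R)=O(R^{-3\chi(F)-s}).$$
This proves the lemma if $S$ has boundary.

If $S$ is closed, fix a one-sided simple closed geodesic $\alpha$. We have just shown that $N_{S_\alpha}(R)=O(R^{d-1})$. Let $\beta$ be a simple multicurve of length at most $R$.

If $\beta$ does not cross $\alpha$, it is the sum of $n\alpha$, with $n=O(R)$, and a multicurve in $S_\alpha$. If $\beta$ crosses $\alpha$ exactly $n\ge1$ times, then again $n=O(R)$, and cutting gives a system with $n$ arcs. This system determines $\beta$: join opposite endpoints through a Möbius band, with no twisting ambiguity by (F2). By Lemma 1 and (1), there are at most $N_{S_\alpha}(R+2n\ell(\alpha))$ such systems.

In both cases there are $O(R)$ values of $n$, and $O(R^{d-1})$ multicurves for each. ∎

## 4. Counting mapping classes

For $f\in\Gamma$ put
$$\|f\|=\sup_\eta\frac{\ell(f\eta)}{\ell(\eta)},$$
the supremum being over closed geodesics. It is finite because $f$ has a Lipschitz representative, and $\|fh\|\le\|f\|\,\|h\|$.

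**Proposition 3.** $\displaystyle\sum_{f\in\Gamma}\|f\|^{-d}<\infty$.

*Proof.* Fix a one-sided simple closed geodesic $\alpha$. In $S_\alpha$, choose a maximal family $a_1,\dots,a_k$ of disjoint, pairwise nonisotopic essential arcs with both ends on $c$. It cuts $S_\alpha$ into $t$ hexagons with three arc sides each, and $r$ annuli around the components of $\partial S$ with one arc side each. (When $c$ is collapsed to a point, these become triangles and one-holed monogons.) From $2k=3t+r$ and $t-k=\chi(S)$ we get $k=d$.

Let $H\subset\Gamma$ consist of the classes of homeomorphisms that preserve $\alpha$ and permute the isotopy classes of the $a_i$. Then $H$ is finite. Indeed, the arcs cut $S_\alpha$ into discs and boundary annuli, so these homeomorphisms induce only finitely many isotopy classes on $S_\alpha$. By (F2), the class on $S_\alpha$ determines the class on $S$.

For $w\in\mathbb Z_{>0}^d$, let $A_w$ be the system made of $w_i$ copies of each $a_i$. It has $|w|=\sum w_i$ arcs. Represent each $f\in\Gamma$ by a fixed homeomorphism taking $\alpha$ onto the geodesic $f\alpha$. Then $fA_w$ is a system in $S_{f\alpha}$.

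Fix a finite set $E\subset\Gamma$ and a large number $R$. Consider the pairs $(f,w)$ with
$$f\in E,\qquad 1\le w_i\le R/\|f\|\quad(i=1,\dots,d).$$
Group the systems $fA_w$ according to the value of $(f\alpha,|w|)$, and choose closures in each group by Lemma 1. Define the simple multicurve
$$\sigma(f,w)=|w|\cdot f\alpha+\overline{fA_w}.$$

*It has length $O(R)$.* The multicurve $f^{-1}\sigma(f,w)$ is the sum of $|w|\alpha$ and a closure of $A_w$. By (1), its length is at most $C_0|w|$, where $C_0=3\ell(\alpha)+\max_i\ell(a_i)$. Therefore
$$\ell(\sigma(f,w))\le C_0|w|\,\|f\|\le C_0dR.$$

*The map $\sigma$ is at most $g|H|$-to-one.* A simple multicurve has at most $g$ one-sided components, so $\sigma(f,w)$ leaves at most $g$ choices for $f\alpha$. Once this component is chosen, its weight is $|w|$, and the other components form $\overline{fA_w}$. By our choice of closures, these data determine $fA_w$. If $(f',w')$ gives the same curve and the same system, then $f^{-1}f'$ preserves $\alpha$ and carries $A_{w'}$ to $A_w$. Hence $f'\in fH$, and $f'$ determines $w'$.

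Counting the pairs and applying Lemma 2, we obtain
$$\sum_{f\in E}\left\lfloor\frac{R}{\|f\|}\right\rfloor^d\le g\,|H|\,N_S(C_0dR)\le CR^d,$$
with $C$ independent of $E$ and $R$. Divide by $R^d$ and let $R\to\infty$. This gives $\sum_{f\in E}\|f\|^{-d}\le C$ for every finite $E$. ∎

## 5. From mapping classes to multicurves

**Lemma 4.** *For every nonzero multicurve $\gamma_0$ there is a constant $C$ such that each $\gamma\in\Gamma\gamma_0$ can be written as $\gamma=f_\gamma\gamma_0$ with $\|f_\gamma\|\le C\ell(\gamma)$.*

*Proof.* Let $U$ be the union of $\partial S$ and the geodesics of $\gamma$. By (F1), the number of components of $S\setminus U$ is at most some $p=p(\gamma_0)$. Let $\tau$ be the 1-skeleton of a fixed geodesic triangulation of $S$. The complementary regions, or *faces*, of the finite graph $U\cup\tau$ are open discs.

Choose a minimal subgraph $G$ of $U\cup\tau$ that contains $U$ and whose faces are all open discs. Since $\ell(\gamma)$ is bounded away from zero,
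$$\operatorname{length}(G)\le\ell(\gamma)+\operatorname{length}(\tau)\le C_1\ell(\gamma).$$

An edge of $G$ outside $U$ has the same face on both sides, since otherwise it could be deleted. So each component of $S\setminus U$ contains just one face, and $G$ has at most $p$ faces. By minimality, $G$ has no vertex of valence one. Suppress the vertices of valence two. All valences are now at least three, so Euler's formula shows that $G$ has at most $3(p-\chi(S))$ edges.

Each component of $\gamma$ is a closed edge path in $G$ with no repeated edge. There are finitely many ways to glue polygons with a bounded total number of sides, and to mark such paths with the weights of $\gamma_0$. So the pairs $(G,\gamma)$ fall into finitely many classes under homeomorphisms of $S$. Choose a representative $(G_j,f_j\gamma_0)$ of each class.

Each $G_j$ is the 1-skeleton of a fixed cell decomposition of the compact surface $S$. Word length and hyperbolic length are comparable, so there is a constant $C_2$ such that every closed geodesic $\eta$ is homotopic to a closed path in $G_j$ with at most $C_2\ell(\eta)$ edges.

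Given $(G,\gamma)$, take a homeomorphism $h$ carrying some $(G_j,f_j\gamma_0)$ to it. Since $h$ maps edges to edges,
$$\ell(h\eta)\le C_2\,\ell(\eta)\operatorname{length}(G).$$
Thus $\|h\|\le C_1C_2\,\ell(\gamma)$, and $f_\gamma=hf_j$ has the required properties. ∎

**Proof of Theorem B.** Distinct multicurves $\gamma$ have distinct $f_\gamma$. By Lemma 4 and Proposition 3,
$$\sum_{\gamma\in\Gamma\gamma_0}\ell(\gamma)^{-d}\le C^d\sum_{f\in\Gamma}\|f\|^{-d}<\infty .$$
This proves Theorem B, and hence Theorem A. ∎

## 6. Two complements

This section is not needed for Theorems A and B. It derives the other two counting theorems of [G].

### Filling currents

*Theorems A and B hold with $\ell$ replaced by $i(\mu,\cdot)$, for any filling geodesic current $\mu$.* Compare [G, Theorem 15.1].

Filling means that every geodesic of the universal cover crosses some geodesic in the support of $\mu$ transversely. We need this only for geodesics whose projection stays in a compact subset of the interior of $S$. Cusps are allowed in this argument.

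*Proof.* Let $Z$ be the closure of the set of unit vectors tangent to the geodesics in $\Gamma\gamma_0$. By §2, it is compact and lies over the interior of $S$. For $v\in Z$, take the open geodesic segment of length $t$ centred at a lift of $v$ and tangent to it. Let $\phi_t(v)$ be the $\mu$-measure of the geodesics crossing this segment transversely.

The function $\phi_t(v)$ is lower semicontinuous in $v$, nondecreasing in $t$, and positive for large $t$. By compactness, $\phi_t\ge\varepsilon$ on $Z$ for some $t,\varepsilon>0$. Integrating along $\gamma\in\Gamma\gamma_0$ gives $t\,i(\mu,\gamma)\ge\varepsilon\,\ell(\gamma)$. Now apply Theorem B. ∎

### Unbounded two-sided weights

*For each $M$, the number of simple multicurves of length at most $L$ whose one-sided components have weight at most $M$ is $o(L^d)$.* This is [G, Theorem 10.1].

*Proof.* As in §2, we may assume $S$ is compact. Simple multicurves with all weights below a given bound form finitely many orbits, to which Theorem A applies. Since $\sum k^{-2}$ converges, it suffices to show that, uniformly in $k$, only $O(L^d/k^2)$ simple multicurves of length at most $L$ have a two-sided component $\delta$ of weight $k$. We may fix the orbit $\Gamma\delta_0$ of $\delta$, as there are finitely many.

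Cut $S$ along $\delta_0$. The result, possibly disconnected, has $r+2$ boundary components. Decompose it into hexagons, and describe a normal 1-manifold by the number of its arcs parallel to each boundary side of each hexagon. These numbers satisfy linear matching equations, whose solution space has dimension $-3\chi(S)$.

Adding a boundary-parallel curve adds $1$ to all the numbers along that boundary component. Normalize the minimum along each boundary component to be $0$. This identifies the simple multicurves of the cut surface with the group $\Lambda\cong\mathbb Z^{d-2}$ of integer solutions modulo boundary curves. Multiplication by $k$ in $\Lambda$ multiplies weights by $k$.

For each $f\in\Gamma$, the function $x\mapsto\ell(fx)$ is subadditive on $\Lambda$. To see this, straighten the image under $f$ of the hexagon decomposition, superimpose the two geodesic multicurves, and resolve their crossings so that all arcs stay normal.

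Fix a basis $b_1,\dots,b_{d-2}$ of $\Lambda$. Write a multicurve being counted as $f(k\delta_0+x)$, where $x\in\Lambda$ and $f=f_\delta$ is given by Lemma 4. Since $k\ell(\delta)\le L$, we have $\|f\|=O(L/k)$. Choose $y=\sum y_ib_i$ with $0\le y_i<k$ so that $x+y=kz$ for some $z\in\Lambda$. Then
$$k\,\ell(fz)\le\ell(fx)+k\sum_i\ell(fb_i)=O(L).$$
So $\delta+fz$ is a simple multicurve of length $O(L/k)$. It determines the original multicurve once $y$ and the component $\delta$ are specified. By Lemma 2, the count is $O\big(k^{d-2}(L/k)^d\big)=O(L^d/k^2)$. ∎

## References

[DN] C. Danthony and A. Nogueira, *Measured foliations on nonorientable surfaces*, Ann. Sci. École Norm. Sup. 23 (1990).

[E] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966).

[EGPS] V. Erlandsson, M. Gendulphe, I. Pasquinelli and J. Souto, *Mapping class group orbit closures for non-orientable surfaces*, arXiv:2110.02644.

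[ES] V. Erlandsson and J. Souto, *Counting curves in hyperbolic surfaces*, Geom. Funct. Anal. 26 (2016).

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[G] M. Gendulphe, *What's wrong with the growth of simple closed geodesics on nonorientable hyperbolic surfaces*, arXiv:1706.08798.

[K] S. Khan, *Statistical convex-cocompactness for mapping class groups of non-orientable surfaces*, arXiv:2404.11293.

[Ma] M. Magee, *Counting one-sided simple closed geodesics on Fuchsian thrice punctured projective planes*, Int. Math. Res. Not. 2020, no. 13, 3886–3901.

[M1] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).

[M2] M. Mirzakhani, *Counting mapping class group orbits on hyperbolic surfaces*, arXiv:1601.03342.

[S] M. Scharlemann, *The complex of curves on non-orientable surfaces*, J. London Math. Soc. 25 (1982).
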